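# Polynomial Invariants of Non-deterministic Recursive Programs: Undecidability and a Complete Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of computing all polynomial equalities of a given degree that hold in a non-deterministic program with polynomial assignments. Without recursion, an algorithm has been known since 2004. The recursive case was left open by Müller-Olm, Petter and Seidl in 2006. We show that it is undecidable. We then give an algorithm that is sound for every recursive program and is complete whenever the result sets of individual calls are described by equations of bounded degree. These equations may depend on the arguments in an arbitrary way, and the bound need not be known.

The two results meet at three boundaries. The problem is solvable with one global variable, and undecidable with two. It is solvable if no assignment discards the old value of its variable, and undecidable with a single such assignment. It is solvable if returned values are used affinely, and undecidable if two of them may be multiplied.

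## 1 Introduction

**Invariants.** An invariant is a relation between program variables that holds at every visit to a program point. We study invariants that are polynomial equalities, in programs with polynomial assignments and non-deterministic branching. Some abstraction of guards is unavoidable, because zero tests would make these programs as powerful as counter machines.

**Two Kinds of Completeness.** Chatterjee, Fu, Goharshady and Goharshady [5] synthesize invariants of recursive polynomial programs from templates. Their guarantee is relative: under a compactness assumption, they find an inductive proof of a prescribed shape if there is one. This leaves open what happens to true assertions that have no such proof. The stronger goal is to find *every true* assertion of a given degree.

**Recursion.** For equalities, Müller-Olm and Seidl reached this goal for polynomial programs without recursion [13] and for affine programs with recursion [14]. Müller-Olm, Petter and Seidl [12] asked whether it can be reached when polynomial assignments and recursion are both present. To the best of our knowledge, the question has remained open.

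**Our Contribution.** We answer this question and locate the obstacle.

- *Undecidability.* It is undecidable whether a variable is always zero at the end of a recursive polynomial program (Theorem 1). No effective, sound proof system proves all such facts.
- *Soundness and Completeness.* We give an algorithm that, whenever it halts, returns all invariants of degree at most $d$ at every label. It halts if the result sets of sufficiently many individual calls are defined by equations of bounded degree, and also if returned values are used affinely (Theorem 2).
- *Sharp Boundaries.* The algorithm covers the classes of [13] and [14], and new classes with unrestricted recursion and degree (Theorem 3). Together with Theorem 1, this gives the following table.

| Parameter | All invariants of degree $\le d$ are computable | Checking $z=0$ is undecidable |
|---|---|---|
| Global variables, without locals | one | two |
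| Assignments $x:=e$ with $e$ independent of $x$ | none | one, executed once |
| Use of returned values | affine | product of two |

**Techniques.** The undecidability proof is short. The main work is in the completeness theorem, which changes the usual proof rule for calls in two ways. First, consecution at a call is required only on a *dense* set of states. Second, a function has several summaries, one for each value of the Hilbert function of its result set in a fixed degree. The first change lets a proof ignore exceptional arguments. The second turns an irregular family of facts about individual calls into a finite proof.

### 1.1 Related works

**Complete Methods.** Besides [13, 14], the closest positive result is that of Seidl, Maneth and Kemper [18]. In our terms, it decides equalities for recursive polynomial functions without parameters. We borrow their strategy of searching for counterexamples and inductive ideals in parallel. Treating initial values as indeterminates was used in [6] for a single recurrence. The method of [12] handles procedures soundly, but has no general completeness guarantee.

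**Lower Bounds.** Benedikt et al. [3] proved that the call-free problem is Ackermann-hard. They simulate reset counters and record illegal steps by multiplying a flag by zero, as we do. Schmitz and Zetzsche [17] proved that coverability is undecidable for pushdown systems with one reset counter. Theorem 1(a) is a direct combination of these two ideas. Our other construction uses the stack to check a bounded quantity, an idea known from pushdown vector addition systems [9]. Registers with polynomial substitution also lead to undecidability [4], but substitution can duplicate a computed function, which non-deterministic calls cannot do.

**Other Problems.** Without a degree bound, the strongest equality invariant is computable for affine programs without recursion, and uncomputable for polynomial ones [8]. See [1] for affine programs with restricted recursion and [15] for single-path loops. For linear inequalities, the existence of an inductive proof is undecidable [11]. These results do not settle our problem, where the degree of the assertions is given and the question is whether they are true.

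## 2 Illustrative Example

Consider the following program, in which $\star$ is a non-deterministic choice.

```
g(x, y) {
  if ⋆ then return (x, y)
  else (p, q) := g(x, y); return (p·p, p·q) fi
}
main(u, v) {
  (p, q) := g(u, u·v)        // claim: q = p·v
}
```

The possible results of $g(x,y)$ are $(x^N,x^{N-1}y)$ for $N=1,2,4,\dots$, so the claim is true. The post-condition $py=qx$ of $g$ is inductive, and every other valid polynomial equality follows from it. In `main`, however, it only gives $u(pv-q)=0$. At $u=0$ it says nothing about $p$ and $q$. Thus the usual rule for calls cannot prove the claim from any system of equations that is valid for all inputs of $g$.

We can argue differently. For $u\ne0$ the post-condition gives the claim. Now fix the choices made inside $g$. Then $pv-q$ is a polynomial in $u,v$ that vanishes whenever $u\neq0$, so it vanishes everywhere. It was enough to check the call on a dense set of states.

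The example also shows what degree bound is reasonable to assume. If $x$ is a root of unity, then $g(x,y)$ has finitely many results, and describing them may require equations of arbitrarily high degree. If $x$ is transcendental, the results are dense in a line. We will need a degree bound only on a dense set of calls.

## 3 Polynomial Programs and Invariants

### 3.1 Syntax and Semantics

**Programs.** A program is a finite set of functions, including a function $\mathsf{main}$ that is never called. Each function $f$ is a finite control flow graph. Each label $\ell$ has a state space $\mathbb C^{n_\ell}$. The entry label $\mathrm{in}_f$ has the space $\mathbb C^{k_f}$ of inputs, and the exit label $\mathrm{out}_f$ has the space $\mathbb C^{m_f}$ of results. There are two kinds of edges.

- An *assignment edge* $(\ell,\varphi,\ell')$ changes the state $s$ to $\varphi(s)$.
- A *call edge* $(\ell,g,\alpha,\ell')$ calls $g$ on $\alpha(s)$ and changes $s$ to $(s,r)$, where $r$ is the result.

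All maps $\varphi,\alpha$ are polynomial with rational coefficients. Any outgoing edge may be taken.

**Runs.** Fixing all choices gives a polynomial map from inputs to states. The sets $S_\ell$ of such *runs* are defined inductively:

1. The identity belongs to $S_{\mathrm{in}_f}$.
2. If $G\in S_\ell$ and $(\ell,\varphi,\ell')$ is an edge, then $\varphi\circ G\in S_{\ell'}$.
3. If $G\in S_\ell$, $H\in S_{\mathrm{out}_g}$ and $(\ell,g,\alpha,\ell')$ is an edge, then $(G,\,H\circ\alpha\circ G)\in S_{\ell'}$.

Put $\mathrm{Reach}_\ell(a)=\{G(a):G\in S_\ell\}$ and $\mathrm{Res}_g(y)=\mathrm{Reach}_{\mathrm{out}_g}(y)$.

**Global Variables.** A *global program*, as in [12, 14], has finitely many shared variables, assignments $x:=e$, and parameterless procedures. It fits our model by letting every function receive and return all variables. The assignment $x:=e$ is *erasing* if the polynomial $e$ does not depend on $x$.

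### 3.2 Invariants

The sets $O_f$ of *occurring inputs* are the smallest sets such that $O_{\mathsf{main}}=\mathbb C^{k_{\mathsf{main}}}$ and $\alpha(\mathrm{Reach}_\ell(a))\subseteq O_g$ for every call edge $(\ell,g,\alpha,\ell')$ of $f$ and every $a\in O_f$. Fixed initial values are expressed by assignments in $\mathsf{main}$.

An *invariant* at a label $\ell$ of $f$ is a polynomial $h\in\mathbb Q[a,s]$ such that $h(a,s)=0$ for all $a\in O_f$ and $s\in\mathrm{Reach}_\ell(a)$.

Fixing the call stack and all choices expresses $(a,s)$ as a polynomial map $\Psi$ of the inputs of $\mathsf{main}$. We call these maps the *executions* ending at $\ell$. They can be enumerated, and $h$ is an invariant exactly when $h\circ\Psi$ is the zero polynomial for each of them. In particular, integer, real and complex inputs give the same invariants.

**The Invariant Generation Problem.** Given a program and an integer $d\ge1$, compute at each label a basis of the space of invariants of degree at most $d$.

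## 4 Undecidability

**Theorem 1 (Undecidability).** *It is undecidable whether a given variable $z$ is zero at the exit of $\mathsf{main}$ in all executions. This holds for each of the following classes, with assignments of degree at most two.*

*(a) Global programs with two variables.*

*(b) Global programs with six variables whose only erasing assignment is the first statement of $\mathsf{main}$.*

*(c) Programs without global variables in which every function returns two values, call arguments are affine in the caller's inputs, and the only non-affine use of returned values is the product of the two.*

*In (b) and (c), each path through a function contains at most one call, and the problem is $\Pi^0_1$-complete.*

*Proof.* (a) Consider a pushdown system with one counter over $\mathbb N$ that can be incremented, decremented when positive, and reset. Whether a given control state is reachable is undecidable [17]. The sequences of counter operations that the pushdown control allows on the way to that state form a context-free language. Turn a grammar for it into a program with one procedure for each non-terminal. Translate the three operations as

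$$x:=x+1,\qquad\quad z:=z\cdot x;\ x:=x-1,\qquad\quad x:=0 .$$

Start with $z=1$ and with $x$ equal to the initial counter value. An execution ends with $z\ne0$ exactly when it never decrements at zero.

(b) It is $\Sigma^0_1$-complete to decide whether a deterministic two-counter machine halts from zero counters [10]. Given such a machine, use variables $c_1,c_2,L,j,z$ and one procedure $P_i$ for each instruction $i$:

```
i: increment c_k, go to i'
   P_i { c_k := c_k+1; j := j+1; P_i'(); z := z·(L−j); j := j−1 }

i: if c_k = 0 go to i', else decrement c_k and go to i''
   P_i { if ⋆ then L := L+c_k; c_k := 0; P_i'()
         else z := z·c_k; c_k := c_k−1; P_i''() fi }

i: halt
   P_i { skip }
```

The function $\mathsf{main}$ sets $z$ to $1$ and the other variables to $0$, and calls the initial instruction.

A terminating execution follows a path of instructions to the halting instruction. Let $n$ be its number of increments, and let $L^*$ be the value of $L$ there. Every procedure restores $j$, and $L$ does not change during the returns. The final value of $z$ is therefore

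$$\Big(\prod_{\text{decrements}}\text{value of the counter before the decrement}\Big)\cdot\prod_{t=1}^{n}(L^*-t).$$

Suppose this is non-zero. Then no decrement happens at zero, so $c_1,c_2,L$ stay in $\mathbb N$. The inequality $c_1+c_2+L\le j$ holds after each instruction, so $0\le L^*\le n$. The second product forces $L^*=0$. Hence every zero branch was taken with a zero counter, and the path is the machine's actual computation. Conversely, an actual halting computation has $L^*=0$ and makes every factor non-zero. So $z$ is an invariant exactly when the machine does not halt.

Finally, add a variable $o$ and begin $\mathsf{main}$ with $o:=0$. Replace every other constant assignment $x:=\gamma$ by $x:=\gamma+o\cdot x$. The behavior is unchanged, and only the first assignment is erasing.

(c) Pass $c_1,c_2,L,j$ as parameters and return a pair $(l,w)$. The halting instruction returns $(L,1)$. After its call, an increment returns $(l,\,w\cdot(l-j-1))$, a decrement returns $(l,\,w\cdot c_k)$, and a zero branch returns $(l,w)$. Here $j$ and $c_k$ are the caller's inputs. The second result in $\mathsf{main}$ is the same product as in (b).

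Membership in $\Pi^0_1$ follows by enumerating executions. ∎

## 5 A Complete Method

### 5.1 Mathematical Tools and Lemmas

We write $\overline T$ for the Zariski closure of $T\subseteq\mathbb C^n$. A set is *$\mathbb Q$-closed* if it is the zero set of polynomials with rational coefficients. Finitely many polynomials always suffice. We write $\mathrm{cl}_{\mathbb Q}T$ for the smallest $\mathbb Q$-closed superset of $T$, which contains $\overline T$. Polynomial maps with rational coefficients are continuous in both topologies.

The theory of algebraically closed fields has effective quantifier elimination. Together with Gröbner basis algorithms [2], this lets us compute the $\mathbb Q$-closure of any set defined by a first-order formula over $\mathbb C$ with rational coefficients. We can also compute the rational polynomials of degree at most $d$ that vanish on such a set.

Fix a function $g$ and an integer $\delta\ge1$. Let $\nu(r)\in\mathbb C^M$ list all monomials of degree at most $\delta$ in the results of $g$, including $1$. Define

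$$E_g(y)=\operatorname{span}_{\mathbb C}\{\nu(r):r\in\mathrm{Res}_g(y)\},$$

$$\mathrm{rk}_g(y)=\dim E_g(y),\qquad \mathrm{Hull}_g(y)=\{r:\nu(r)\in E_g(y)\}.$$

By linear duality, $\mathrm{Hull}_g(y)$ is the common zero set of the complex polynomials of degree at most $\delta$ that vanish on $\mathrm{Res}_g(y)$. It is empty exactly when $\mathrm{Res}_g(y)$ is empty.

**Lemma 1 (Rank).** *For each $\rho\in\{0,\dots,M\}$ there is a $\mathbb Q$-closed set $Z_{g,\rho}\subseteq\mathbb C^{k_g}\times\mathbb C^{m_g}$ such that, whenever $\mathrm{rk}_g(y)=\rho$,*

$$(y,r)\in Z_{g,\rho}\iff r\in\mathrm{Hull}_g(y).$$

*Proof.* Form the matrix with a row $\nu(H(y))$ for each $H\in S_{\mathrm{out}_g}$ and one further row $\nu(r)$. It may have infinitely many rows, and its entries lie in $\mathbb Q[y,r]$. Let $Z_{g,\rho}$ be the zero set of all its minors of size $\rho+1$. If the rows $\nu(H(y))$ have rank $\rho$, these minors vanish exactly when $\nu(r)$ lies in their span. ∎

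We will need the sets $Z_{g,\rho}$ to exist, but we never compute them.

### 5.2 Overview of the Approach

The algorithm approximates the space of invariants from both sides. Executions rule out false equalities, and certificates establish true ones.

**Certificates.** A certificate gives each function $f$ a finite set of *cases*. A case $c$ consists of a $\mathbb Q$-closed set $V_c\subseteq\mathbb C^{k_f}$ and, for each label $\ell$ of $f$, a $\mathbb Q$-closed set $X_{c,\ell}\subseteq\mathbb C^{k_f}\times\mathbb C^{n_\ell}$. We require the following.

- *Initiation.* Some case of $\mathsf{main}$ has $V_c=\mathbb C^{k_{\mathsf{main}}}$. For every case $c$ of every function $f$ and every $a\in V_c$, we have $(a,a)\in X_{c,\mathrm{in}_f}$.
- *Consecution.* For every assignment edge $(\ell,\varphi,\ell')$, if $(a,s)\in X_{c,\ell}$ then $(a,\varphi(s))\in X_{c,\ell'}$.
- *Dense Consecution.* For every call edge $(\ell,g,\alpha,\ell')$, the set $X_{c,\ell}$ is the $\mathbb Q$-closure of its *covered* points. A point $(a,s)\in X_{c,\ell}$ is covered if $g$ has a case $c'$ with $\alpha(s)\in V_{c'}$ such that, for all $r$,
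$$(\alpha(s),r)\in X_{c',\mathrm{out}_g}\ \Longrightarrow\ (a,s,r)\in X_{c,\ell'}.$$

The usual rule for calls, used for example in [5], has one case for each function and requires every point to be covered.

The covered points are first-order definable. So we can check whether a candidate is a certificate, and we can enumerate all certificates. A certificate *proves* $h$ at $\ell$ if $h$ vanishes on $X_{c,\ell}$ for all cases $c$ of the function containing $\ell$.

**The Algorithm.** Given a program and $d$, repeat the following for $t=1,2,\dots$

**Step 1) Upper bounds.** At each label $\ell$, compute the space $U_\ell^t$ of polynomials $h$ of degree at most $d$ with $h\circ\Psi=0$ for all executions $\Psi$ ending at $\ell$ that are found in $t$ steps of enumeration.

**Step 2) Lower bounds.** Compute the span $L_\ell^t$ of the polynomials of degree at most $d$ that are proved at $\ell$ by certificates found in $t$ steps of enumeration.

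**Step 3) Comparison.** If $L_\ell^t=U_\ell^t$ at every label, output these spaces and stop.

### 5.3 Soundness

**Lemma 2 (Soundness).** *Every polynomial proved by a certificate is an invariant.*

*Proof.* We first show that

$$(a,G(a))\in X_{c,\ell}\qquad\text{for all cases }c,\text{ all }a\in V_c\text{ and all }G\in S_\ell.\tag{1}$$

We use induction on the derivation of $G$, for all functions, cases and inputs simultaneously. Initiation and consecution handle the first two rules for runs.

Consider a run $(G,H\circ\alpha\circ G)$ through a call edge $(\ell,g,\alpha,\ell')$. The set

$$Y=\{(a,s):(a,s,H(\alpha(s)))\in X_{c,\ell'}\}$$

is $\mathbb Q$-closed, because $H$ is one fixed polynomial map. Suppose $(a,s)$ is covered using the case $c'$. The induction hypothesis for $H$ gives $(\alpha(s),H(\alpha(s)))\in X_{c',\mathrm{out}_g}$, so $(a,s)\in Y$. By dense consecution, $X_{c,\ell}\subseteq Y$. The induction hypothesis for $G$ now gives $(a,G(a))\in Y$ for all $a\in V_c$. This proves (1).

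Next, every occurring input lies in some $V_c$. This holds for $\mathsf{main}$ by initiation. At a call edge, the condition $\alpha(s)\in\bigcup_{c'}V_{c'}$ is $\mathbb Q$-closed and holds at covered points, so it holds on all of $X_{c,\ell}$. By (1), the claim passes from caller to callee. Together with (1), it proves the lemma. ∎

### 5.4 Completeness

**Tame Programs.** A program is *tame* if there are an integer $\delta\ge1$ and sets $\Gamma_f\subseteq\mathbb C^{k_f}$ with the following properties.

- **(T1)** $\Gamma_{\mathsf{main}}$ is Zariski dense in $\mathbb C^{k_{\mathsf{main}}}$.
- **(T2)** For every $a\in\Gamma_f$ and every call edge $(\ell,g,\alpha,\ell')$ of $f$, the points $s\in\overline{\mathrm{Reach}_\ell(a)}$ with $\alpha(s)\in\Gamma_g$ are Zariski dense in $\overline{\mathrm{Reach}_\ell(a)}$.
- **(T3)** For every $g\neq\mathsf{main}$ and $y\in\Gamma_g$, the set $\overline{\mathrm{Res}_g(y)}$ is the zero set of complex polynomials of degree at most $\delta$.

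For example, (T1) and (T2) always hold if $\Gamma_f$ consists of the inputs that $f$ receives when $\mathsf{main}$ is run on integers. Tameness then only asks for a common degree bound on the result sets of these calls. The sets $\Gamma_f$ need not be definable or computable, and nothing is assumed about how the equations in (T3) vary with $y$.

**Lemma 3 (Completeness for Tame Programs).** *A tame program has a single certificate that proves all its invariants, of all degrees.*

*Proof.* Let $A_f=\mathrm{cl}_{\mathbb Q}O_f$. At a call edge $(\ell,g,\alpha,\ell')$ of $f$, each map $\alpha\circ G$ with $G\in S_\ell$ sends $O_f$ into $O_g$, and hence $A_f$ into $A_g$. So $\alpha$ sends $\overline{\mathrm{Reach}_\ell(a)}$ into $A_g$ for every $a\in A_f$. Replacing each $\Gamma_f$ by $\Gamma_f\cap A_f$ therefore preserves (T1)–(T3). We assume this has been done.

Give $\mathsf{main}$ one case $c$, with $\Gamma_c=\Gamma_{\mathsf{main}}$. Give every other function $g$ a case $c=(g,\rho)$ for each possible rank $\rho$, with

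$$\Gamma_c=\{y\in\Gamma_g:\mathrm{rk}_g(y)=\rho\}.$$

For every case, define

$$V_c=\mathrm{cl}_{\mathbb Q}\,\Gamma_c,\qquad X_{c,\ell}=\mathrm{cl}_{\mathbb Q}\{(a,s):a\in\Gamma_c,\ s\in\mathrm{Reach}_\ell(a)\}.$$

Initiation and consecution follow from (T1) and continuity.

We claim that the summary of each case is exact at the inputs assigned to that case. Let $c'=(g,\rho)$. By Lemma 1, the $\mathbb Q$-closed set $Z_{g,\rho}$ contains every pair $(y,r)$ with $y\in\Gamma_{c'}$ and $r\in\mathrm{Res}_g(y)$. Hence it contains $X_{c',\mathrm{out}_g}$. By Lemma 1 again and (T3),

$$y\in\Gamma_{c'}\ \text{ and }\ (y,r)\in X_{c',\mathrm{out}_g}\quad\Longrightarrow\quad r\in\mathrm{Hull}_g(y)=\overline{\mathrm{Res}_g(y)}.\tag{2}$$

We now check dense consecution for a case $c$ and a call edge $(\ell,g,\alpha,\ell')$. Fix $a\in\Gamma_c$ and put $K=\overline{\mathrm{Reach}_\ell(a)}$, so that $\{a\}\times K\subseteq X_{c,\ell}$.

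For each $H\in S_{\mathrm{out}_g}$, we have $(a,s,H(\alpha(s)))\in X_{c,\ell'}$ for all $s\in\mathrm{Reach}_\ell(a)$. By continuity this holds for all $s\in K$. Fixing $s$ and letting $H$ vary gives

$$\{(a,s)\}\times\overline{\mathrm{Res}_g(\alpha(s))}\subseteq X_{c,\ell'}\qquad\text{for all }s\in K.\tag{3}$$

If $s\in K$ and $\alpha(s)\in\Gamma_g$, then (2) and (3) show that $(a,s)$ is covered, using the case $(g,\mathrm{rk}_g(\alpha(s)))$. By (T2), these points $s$ are Zariski dense in $K$. Thus the $\mathbb Q$-closure of the covered points contains $\{a\}\times K$ for every $a\in\Gamma_c$, and so equals $X_{c,\ell}$. We have constructed a certificate.

Finally, let $h$ be an invariant at a label $\ell$ of $f$. For each $G\in S_\ell$, the polynomial $h(a,G(a))$ vanishes on $O_f$, and therefore on $A_f\supseteq\Gamma_c$. Hence $h$ vanishes on every $X_{c,\ell}$. ∎

A degree bound on result sets is unnecessary when callers cannot raise the degree of returned values.

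**Result-affine Programs.** A program is *result-affine* if the coordinates of each state can be divided into *control* and *data* as follows.

- Inputs are control. A call edge preserves the division and appends data coordinates.
- Call arguments, and the control coordinates of each assignment, depend only on control.
- The data coordinates of each assignment have total degree at most one in the data. Their coefficients may be arbitrary polynomials in the control.

**Lemma 4 (Completeness for Result-affine Programs).** *For each $d$, a result-affine program has a certificate that proves all its invariants of degree at most $d$.*

*Proof.* Take $\delta=d$. Let $T_\ell(a)$ be the set of states obtained by following a path from the entry to $\ell$ on input $a$, where a call $g(y)$ may return any point of $\mathrm{Hull}_g(y)$.

Fix $a$ and a path on which all the hulls are non-empty. The arguments $y_1,\dots,y_t$ of its calls $g_1,\dots,g_t$ do not depend on the returned values, so they are also the arguments in actual runs along this path. The final state is an affine function of the returned values $r_1,\dots,r_t$.

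Let $p$ be a polynomial of degree at most $d$ that vanishes on $\mathrm{Reach}_\ell(a)$. Its value at the final state has degree at most $d$ in each $r_i$, and it vanishes on $\prod_i\mathrm{Res}_{g_i}(y_i)$. Replacing one factor at a time, we see that it vanishes on $\prod_i\mathrm{Hull}_{g_i}(y_i)$. Hence

$$\text{every polynomial of degree at most }d\text{ that vanishes on }\mathrm{Reach}_\ell(a)\text{ vanishes on }T_\ell(a).\tag{4}$$

Define cases as in Lemma 3, with $\Gamma_f=O_f$ and with $T_\ell(a)$ in place of $\mathrm{Reach}_\ell(a)$. Initiation and consecution again follow by continuity. By (4), $T_{\mathrm{out}_g}(y)\subseteq\mathrm{Hull}_g(y)$, so $X_{(g,\rho),\mathrm{out}_g}\subseteq Z_{g,\rho}$.

At a call edge $(\ell,g,\alpha,\ell')$, let $a\in\Gamma_c$ and $s\in T_\ell(a)$. Then $y=\alpha(s)$ lies in $O_g$. By Lemma 1, the case $(g,\mathrm{rk}_g(y))$ allows only results $r\in\mathrm{Hull}_g(y)$, and for these $(s,r)\in T_{\ell'}(a)$. So $(a,s)$ is covered. These points have $\mathbb Q$-closure $X_{c,\ell}$ by definition, so we have a certificate. By (4), it proves every invariant of degree at most $d$. ∎

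**Theorem 2 (Invariant Generation).** *Whenever the algorithm halts, it outputs exactly the invariants of degree at most $d$ at every label. It halts for every $d$ on all tame programs and all result-affine programs.*

*Proof.* Let $I_\ell$ be the space of invariants of degree at most $d$. By Lemma 2, $L_\ell^t\subseteq I_\ell\subseteq U_\ell^t$, which proves the first claim. The spaces $U_\ell^t$ are finite-dimensional, decreasing, and have intersection $I_\ell$. So they eventually equal $I_\ell$. For the stated programs, Lemmas 3 and 4 show that the spaces $L_\ell^t$ also eventually equal $I_\ell$. ∎

**Remark 1 (Parameters and Complexity).** The algorithm is given neither $\delta$ nor the sets $\Gamma_f$, and it does not test for tameness. We prove no upper bound on its running time. No primitive recursive bound is possible, because the call-free case is Ackermann-hard [3].

## 6 Classes of Tame Programs

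We use two standard facts. The *degree* of an algebraic set is the sum of the degrees of its irreducible components.

- An algebraic set of degree at most $\delta$ is defined by polynomials of degree at most $\delta$, and the closure of its image under a linear map has degree at most $\delta$ [7].
- Let $\mathrm{ht}(u/v)=\log\max(|u|,|v|)$ for coprime integers $u,v$. Only finitely many rationals have height below a given bound. For each non-constant $F\in\mathbb Q[x]$ there is $C$ such that $\mathrm{ht}(F(x))\ge\deg F\cdot\mathrm{ht}(x)-C$ for all $x\in\mathbb Q$ [19].

**Lemma 5.** *Let $S$ be a set of polynomial maps $\mathbb C^k\to\mathbb C^m$ of bounded degree. Then the sets $\overline{\{H(y):H\in S\}}$ have degree bounded independently of $y$.*

*Proof.* Let $Z$ be the Zariski closure of $S$ in its finite-dimensional space of coefficients. The set in question is the closure of the image of $Z$ under evaluation at $y$, which is a linear map. ∎

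**Theorem 3 (Decidable Classes).** *A program is tame, and so all its invariants of degree at most $d$ are computable, in each of the following situations.*

*(a) For every call edge $(\ell,g,\alpha,\ell')$ and every $G\in S_\ell$, the coordinates of $\alpha\circ G$ are algebraically independent over $\mathbb Q$. This includes all global programs without erasing assignments.*

*(b) The runs of the functions other than $\mathsf{main}$ have bounded degree. This includes arbitrary polynomial loops that call recursive affine functions.*

*(c) Every function returns one value, and the finite sets among the $\mathrm{Res}_g(y)$ with $y$ rational have bounded size.*

*(d) The program is a global program with one variable.*

*Proof.* (a) Let $\Gamma_f$ be the set of tuples that are algebraically independent over $\mathbb Q$. It is Zariski dense. The hypothesis gives $\alpha(\mathrm{Reach}_\ell(a))\subseteq\Gamma_g$ for $a\in\Gamma_f$, so (T1) and (T2) hold.

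For one $y\in\Gamma_g$, the set $\overline{\mathrm{Res}_g(y)}$ is defined by finitely many polynomials. Any other $y'\in\Gamma_g$ is the image of $y$ under a field automorphism of $\mathbb C$. Runs have rational coefficients, so this automorphism carries $\mathrm{Res}_g(y)$ to $\mathrm{Res}_g(y')$. Applying it to the coefficients of the defining polynomials preserves their degrees. This proves (T3).

A non-erasing assignment $x:=e$ has Jacobian determinant $\partial e/\partial x\ne0$. Its coordinates are therefore algebraically independent, and this property is preserved by composition.

(b) Take $\Gamma_f=\mathbb C^{k_f}$ and apply Lemma 5.

(c) Take $\Gamma_f=\mathbb Q^{k_f}$. Conditions (T1) and (T2) are immediate. A subset of $\mathbb C$ is either Zariski dense or finite, and a finite subset is defined by one polynomial whose degree is its size.

(d) We verify the hypothesis of (c) for a procedure $g$. A run that contains a constant assignment is a constant polynomial. These runs contribute the same set to $\mathrm{Res}_g(y)$ for every $y$. If that set is infinite, there is nothing to prove. Otherwise it suffices to bound the sizes of the finite sets

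$$R(y)=\{H(y):H\in S_{\mathrm{out}_g}\text{ is non-constant}\},\qquad y\in\mathbb Q.$$

If the non-constant runs have bounded degree, Lemma 5 gives the bound. Suppose their degrees are unbounded. We show that $R(y)$ is finite for only finitely many rational $y$.

The assignment sequences of these runs form a context-free language, whose words contain arbitrarily many assignments of degree at least two. Mark those assignments and apply Ogden's pumping lemma [16]. We obtain non-constant $p,q,w,U,V\in\mathbb Q[x]$, with $\deg U\ge2$ or $\deg V\ge2$, such that

$$p\circ U^n\circ w\circ V^n\circ q\in S_{\mathrm{out}_g}\qquad\text{for all }n\ge0 .$$

Choose $C>0$ that satisfies the height inequality for $U$, $V$ and $w$. For $F\in\{U,V\}$ we have $\mathrm{ht}(F^n(x))\ge\mathrm{ht}(x)-nC$. If $\deg F\ge2$, we also have

$$\mathrm{ht}(F^n(x))-C\ \ge\ 2^n\,(\mathrm{ht}(x)-C).\tag{5}$$

Let $R(y)$ be finite and put $x_n=w(V^n(q(y)))$. Since $p$ is non-constant, $U^n(x_n)$ takes finitely many values, so its height is bounded.

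Suppose $\deg V\ge2$. If $\mathrm{ht}(q(y))>C$, then by (5) the height of $x_n$ grows exponentially. So does $\mathrm{ht}(U^n(x_n))\ge\mathrm{ht}(x_n)-nC$, a contradiction. Hence $\mathrm{ht}(q(y))\le C$.

Suppose instead that $\deg V=1$, so $\deg U\ge2$. By (5), $\mathrm{ht}(x_n)\le C+1$ for all large $n$. The orbit of $q(y)$ under $V$ thus eventually stays in the finite set $\{x\in\mathbb Q:\mathrm{ht}(w(x))\le C+1\}$. As $V$ is injective, this orbit is periodic, so $q(y)$ itself lies in that set.

In both cases $q(y)$ lies in a finite set that does not depend on $y$. Since $q$ is non-constant, only finitely many $y$ are possible. ∎

Part (a) holds vacuously for call-free programs and for functions without parameters, which are the settings of [13] and [18]. It also covers the example of Section 2. Part (b) covers the affine programs of [14].

**Remark 2 (Guards and Unknown Values).** The result for global programs without erasing assignments extends to disequality guards and assignments of unknown values. Replace a guard $e\neq0$, with $e$ a non-zero polynomial, by $w:=w\cdot e$ for a fresh global variable $w$. Replace $x:=\,?$ by a loop that increments $x$ any number of times. Neither change adds an erasing assignment. A polynomial vanishing on all of $x+\mathbb N$ vanishes for every value, so $h$ is an invariant of the original program exactly when $w\cdot h$ is an invariant of the new one.

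## 7 Conclusion

Computing all polynomial equalities of a given degree is impossible for recursive polynomial programs in general. It becomes possible whenever individual calls have result sets of bounded degree, or returned values are used affinely. One algorithm handles all these programs, and it is optimal in scope with respect to the three parameters of the table in Section 1.

Our results concern decidability, and we have not implemented the algorithm. Two natural classes remain unsettled. The first consists of guard-free programs in which every function returns a single value, which Theorems 2 and 3(c) cover only in part. The second consists of programs with invertible assignments and a fixed initial state.
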